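# A short proof of the quantitative Hohenberg–Kohn theorem and of the analyticity of the density-to-potential map in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carvalho Corso and Laestadius proved that, for interacting spinless fermions on an interval, the external potential is a locally Lipschitz function of the ground-state density and a real-analytic function of the density and the coupling constant. We give short proofs of both theorems under the same hypotheses. The Lipschitz bound comes from one application of the Cauchy–Schwarz inequality, and needs no spectral gap, no unique continuation and no a priori bound on the potential. Analyticity comes from the implicit function theorem for a quadratic polynomial, and needs no resolvents, trace-class operators or linear response theory. The method also gives polynomial bounds on the Lipschitz constant.

## 1. Introduction

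### 1.1. Motivation

Density functional theory rests on the principle that the ground-state density of a many-body system determines the external potential up to a constant [HK64, Lie83]. In one dimension, after Sutter et al. [SPR+24] enlarged the class of potentials to $H^{-1}$, Carvalho Corso [Cor26a, Cor26b] identified the ground-state densities of spinless fermions on an interval. They are exactly the strictly positive $H^1$ functions of the right mass. Carvalho Corso and Laestadius [CL25] then showed that the resulting density-to-potential map is locally Lipschitz, and even real-analytic.

Their argument draws on the spectral gap and the unique continuation property of the ground state, on bounds for the Levy–Lieb functional, and on perturbation theory for spectral projections in a weighted trace class. This suggests two questions:

1. Which property of the ground state is responsible for the stability of the inverse problem?
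2. Can the inverse map be shown to be analytic without first studying the potential-to-density map?

We show that strict positivity of the density is enough for stability, and that the answer to the second question is yes.

### 1.2. Main contributions

1. We prove the quantitative Hohenberg–Kohn theorem [CL25, Theorem 2.1] by an argument that applies to any ground state with strictly positive density, degenerate or not.
2. We prove the analyticity theorem [CL25, Theorem 2.2] by solving for the wave function and the potential simultaneously.
3. We bound the Lipschitz constant polynomially in the kinetic energy and the reciprocal of the minimum of the density. An estimate of this constant was asked for in [CL25, Section 7].

### 1.3. Outline of the paper

Section 2 states the results and compares the proofs with earlier work. Section 3 contains two elementary Sobolev estimates. The two theorems are proved in Sections 4 and 5. Section 6 proves the corollaries and is not needed for the theorems.

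### Notation

Fix $N\in\mathbb N$, and let $I=(0,1)$ and $I_N=I^N$. We put $\mathcal X=H^1(I;\mathbb R)$ and $\mathcal V=\mathcal X^*$, with pairing $\langle f,v\rangle$. Recall that $\mathcal X$ embeds compactly in $C([0,1])$ and that multiplication is continuous on $\mathcal X$. The quotient of $\mathcal V$ by the constants is $\mathcal V/\{1\}$, with norm $\inf_{c\in\mathbb R}\|v-c\|_{\mathcal V}$. The admissible interactions are
$$
\mathcal W=\bigcup_{p>2}\big(W^{1,p/(p-1)}(I_2;\mathbb R)\big)^* .
$$

Let $\mathcal Q$ be the space of antisymmetric functions in $H^1(I_N;\mathbb C)$, regarded as a *real* Hilbert space. Let $\mathcal Q_{\mathbb R}$ be its subspace of real-valued functions. We write $z\cdot z'=\operatorname{Re}(\bar z z')$ for $z,z'\in\mathbb C$, and define
$$
\rho_{\Psi,\Phi}(x)=N\int_{I_{N-1}}(\Psi\cdot\Phi)(x,y)\,dy,\qquad
\rho^{(2)}_{\Psi,\Phi}(x,x')=N(N-1)\int_{I_{N-2}}(\Psi\cdot\Phi)(x,x',y)\,dy .
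$$
The density of $\Psi$ is $\rho_\Psi=\rho_{\Psi,\Psi}$. For $v\in\mathcal V$ and $w\in\mathcal W$, consider the symmetric bilinear form
$$
\mathfrak a_{v,w}(\Psi,\Phi)=\sum_{j=1}^N\int_{I_N}\partial_j\Psi\cdot\partial_j\Phi+\langle\rho_{\Psi,\Phi},v\rangle+\langle\rho^{(2)}_{\Psi,\Phi},w\rangle .
$$
We abbreviate $\mathfrak a(\Phi)=\mathfrak a(\Phi,\Phi)$ and write $\|\mathfrak a\|$ for the norm of a bilinear form on $\mathcal Q$.

The Hamiltonian $H_N(v,w)=-\Delta+\sum_{i\ne j}w(x_i,x_j)+\sum_jv(x_j)$ is the self-adjoint operator with quadratic form $\mathfrak a_{v,w}$. Its construction [Cor26b, Section 3] shows that $\|\mathfrak a_{v,w}\|<\infty$ and that, for some $c_1,c_2>0$ depending on $v$ and $w$,
$$
\mathfrak a_{v,w}(\Phi)+c_1\|\Phi\|_{L^2}^2\ge c_2\|\Phi\|_{H^1}^2,\qquad \Phi\in\mathcal Q. \tag{1.1}
$$
The spectrum is discrete because $\mathcal Q$ embeds compactly in $L^2$. Ground states are always normalized in $L^2$.

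## 2. Main results

Given $w$, we say that $v$ *represents* $\rho$ if $\rho$ is the density of a ground state of $H_N(v,w)$. Let
$$
\mathcal D_N=\Big\{\rho\in\mathcal X:\ \int_I\rho=N,\quad \min_{[0,1]}\rho>0\Big\}.
$$
The density-to-potential map of [CL25] is set up using the following two earlier results, which hold for every $w\in\mathcal W$.

* **(R) Representability** [Cor26a, Section 2.2]. Every $\rho\in\mathcal D_N$ is represented by some $v\in\mathcal V$.
* **(S) Simplicity** [Cor26b, Theorem 2.1]. For every $v\in\mathcal V$, the lowest eigenvalue of $H_N(v,w)$ is simple.

Apart from the construction of $H_N(v,w)$ and textbook functional analysis, these are the only results we quote. We use (R) only to know that the map is defined on all of $\mathcal D_N$, and (S) only for analyticity.

**Theorem 2.1 (Quantitative Hohenberg–Kohn theorem).** *Let $w\in\mathcal W$. The potentials representing a given $\rho\in\mathcal D_N$ form a single class $v(\rho;w)\in\mathcal V/\{1\}$. For every $\rho\in\mathcal D_N$ there are $\delta,C>0$ such that*
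$$
\|v(\rho;w)-v(\tilde\rho;w)\|_{\mathcal V/\{1\}}\le C\|\rho-\tilde\rho\|_{H^1}
$$
*for all $\tilde\rho\in\mathcal D_N$ with $\|\rho-\tilde\rho\|_{H^1}\le\delta$.*

**Theorem 2.2 (Analyticity).** *Let $w\in\mathcal W$. The map $(\rho,\lambda)\mapsto v(\rho;\lambda w)$ is real-analytic from $\mathcal D_N\times\mathbb R$ to $\mathcal V/\{1\}$.*

Here $\mathcal D_N$ is viewed as an open subset of the affine space $\{\rho\in\mathcal X:\int_I\rho=N\}$. Analytic means locally given by a power series of bounded multilinear maps whose norms grow at most geometrically. In particular, the map is Lipschitz on a whole neighborhood of each point.

### 2.1. Applications

The proof of Theorem 2.2 also yields an analytic family of ground states. This recovers [CL25, Corollary 2.7].

**Corollary 2.3 (Levy–Lieb functional).** *The functional*
$$
F_{\rm LL}(\rho;\lambda)=\inf\{\mathfrak a_{0,\lambda w}(\Phi):\Phi\in\mathcal Q,\ \rho_\Phi=\rho\}
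$$
*is real-analytic on $\mathcal D_N\times\mathbb R$.*

The proof of Theorem 2.1 gives constants that do not involve the spectral gap. We have not tried to optimize the exponents.

**Corollary 2.4 (Size of the constants).** *Let $\rho\in\mathcal D_N$, let $\Psi$ be a ground state of $H_N(v(\rho;w),w)$ with density $\rho$, and put $L=\max\{\|\Psi\|_{H^1}^2,\,1/\min\rho\}$. Then Theorem 2.1 holds with*
$$
\delta=c_NL^{-25},\qquad C=C_N\,\|\mathfrak a_{0,w}\|\,L^{38},
$$
*where $c_N,C_N>0$ depend only on $N$.*

### 2.2. Proof strategy

Both theorems follow from one fact (Lemma 4.1): if $\rho_\Psi$ is strictly positive, then $\Phi\mapsto\rho_{\Psi,\Phi}$ has a bounded right inverse $S:\mathcal X\to\mathcal Q$. We always fix the additive constant in a potential by requiring the ground-state energy to be zero. The energy forms are then nonnegative, and no quotient spaces enter the estimates.

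For Theorem 2.1, let $\Psi$ be a ground state for $v$. Then $\langle f,\tilde v-v\rangle=\mathfrak a_{\tilde v,w}(\Psi,Sf)$. The Cauchy–Schwarz inequality bounds this in terms of $\mathfrak a_{\tilde v,w}(\Psi)$, which is the quantity controlled by the original argument of Hohenberg and Kohn.

For Theorem 2.2, we regard
$$
H_N(v,\lambda w)\Psi=0,\qquad \rho_\Psi=\rho
$$
as a quadratic system for the pair $(\Psi,v)$. Its linearization is inverted using $S$ and the Lax–Milgram lemma.

### 2.3. Connection with previous results

Theorems 2.1 and 2.2 are due to Carvalho Corso and Laestadius. We keep their idea of testing the difference of two Schrödinger equations against functions $\sum_jg(x_j)\Psi$ and inverting the resulting operator on $g$ by the Fredholm alternative [CL25, Lemma 4.4]. The $H^1$ regularity of densities is standard, and the bound (4.1) below is a form of [Cor26a, Lemma 5.1]. We prove both. The differences from [CL25] are as follows.

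* **The right inverse.** We apply the Fredholm alternative directly in $H^1$, which removes the $L^2$ theory and the bootstrap of [CL25, Lemmas 4.4 and 4.6]. Injectivity follows from one differentiation instead of unique continuation.
* **The Lipschitz bound.** A single Cauchy–Schwarz inequality replaces both the gap estimate for wave functions [CL25, Lemma 4.1] and the a priori bound on potentials obtained from the Levy–Lieb functional [CL25, Lemma 4.3]. We never estimate the distance between two ground states.
* **Analyticity.** The map to which we apply the implicit function theorem is a polynomial, so it is automatically analytic. This removes the operator scales and trace classes of [CL25, Section 3]. It also removes the contour expansions, the rank estimates and the study of the response operator in [CL25, Lemmas 5.1–5.3].

The principle that positivity of the density can replace unique continuation in the qualitative Hohenberg–Kohn theorem goes back to Lammert [Lam18]. Carvalho Corso has recently developed it for form-bounded potentials; see the account in [Csi26]. Related uniqueness criteria for states that need not be eigenstates appear in [CDG+26].

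Our treatment of the linearized system is the classical argument for saddle-point problems [Bre74]. The link between surjectivity and Lagrange multipliers is noted in [CL25, Remark 4.5].

Su and Liu [SL26] prove local analytic invertibility on closed manifolds of any dimension by studying the response operator. They treat non-interacting particles and more regular potentials, so their result does not contain the theorems above.

## 3. Mathematical preliminaries

We first estimate marginals. It will matter that only the derivative in the first variable is required. Write points of $I_N$ as $(x,y)\in I\times I_{N-1}$, and put $\|F\|_*^2=\|F\|_{L^2}^2+\|\partial_1F\|_{L^2}^2$.

**Lemma 3.1 (Marginals).** *Let $F,G:I_N\to\mathbb C$ satisfy $\|F\|_*,\|G\|_*<\infty$. Then $h(x)=\int (F\cdot G)(x,y)\,dy$ belongs to $\mathcal X$, and $\|h\|_{H^1}\le4\|F\|_*\|G\|_*$.*

*Proof.* By the product rule and Fubini's theorem, $h\in W^{1,1}(I)$ and
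$$
h'=\int\partial_1F\cdot G\,dy+\int F\cdot\partial_1G\,dy .
$$
Taking $G=F$ and using $\|h\|_{L^\infty}\le\|h\|_{L^1}+\|h'\|_{L^1}$, we get $\int|F(x,y)|^2dy\le2\|F\|_*^2$ for a.e. $x$. The same holds for $G$.

Each of the three integrals defining $h$ and $h'$ contains an undifferentiated factor. By the Cauchy–Schwarz inequality in $y$, each therefore has $L^2(I)$ norm at most $\sqrt2\|F\|_*\|G\|_*$. Hence $\|h\|_{H^1}^2\le10\|F\|_*^2\|G\|_*^2$. ∎

In particular, for $\Psi,\Phi\in\mathcal Q$ and $u\in\mathcal V$,
$$
\|\rho_{\Psi,\Phi}\|_{H^1}\le4N\|\Psi\|_{H^1}\|\Phi\|_{H^1},\qquad
\|\mathfrak a_{v+u,w}-\mathfrak a_{v,w}\|\le4N\|u\|_{\mathcal V}. \tag{3.1}
$$

Next, for $g\in\mathcal X$ let $\hat g(x_1,\dots,x_N)=\sum_jg(x_j)$. For $\Psi\in\mathcal Q$ we have
$$
\partial_j(\hat g\Psi)=g'(x_j)\Psi+\hat g\,\partial_j\Psi,\qquad
\|g'(x_j)\Psi\|_{L^2}^2=\frac1N\int_I|g'|^2\rho_\Psi .
$$
Since $\mathcal X\hookrightarrow L^\infty$, it follows from (3.1) that $\hat g\Psi\in\mathcal Q$ and
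$$
\|\hat g\Psi\|_{H^1}\le C_N\|g\|_{H^1}\|\Psi\|_{H^1}. \tag{3.2}
$$

## 4. The quantitative Hohenberg–Kohn theorem

The following lemma does not involve a Hamiltonian.

**Lemma 4.1 (Right inverse).** *Let $\Psi\in\mathcal Q$, and suppose that $\rho=\rho_\Psi$ is strictly positive on $[0,1]$. Then there is a bounded linear map $S:\mathcal X\to\mathcal Q$ such that*
$$
\rho_{\Psi,Sf}=f\qquad\text{for all }f\in\mathcal X .
$$
*If $\Psi$ is real-valued, then so is $Sf$.*

*Proof.* Define $T:\mathcal X\to\mathcal X$ by $Tg=\rho_{\Psi,\hat g\Psi}$. It suffices to show that $T$ is an isomorphism. Indeed, by (3.2) we can then take $Sf=\hat g\Psi$ with $g=T^{-1}f$.

Separating the term $g(x_1)$ in $\hat g$ gives $Tg=\rho g+Kg$, where
$$
(Kg)(x_1)=N\int_{I_{N-1}}\Big(\sum_{j\ge2}g(x_j)\Big)|\Psi|^2\,dx_2\cdots dx_N .
$$
The sum does not depend on $x_1$. Lemma 3.1 with $F=\Psi$ and $G=\sum_{j\ge2}g(x_j)\Psi$ therefore gives
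$$
\|Kg\|_{H^1}\le4N(N-1)\|\Psi\|_{H^1}^2\|g\|_{L^\infty}. \tag{4.1}
$$
As $\mathcal X$ embeds compactly in $L^\infty$, the operator $K$ is compact on $\mathcal X$. Multiplication by $\rho$ is an isomorphism of $\mathcal X$, because $\rho$ and $1/\rho$ belong to $\mathcal X$. By the Fredholm alternative, we need only check that $T$ is injective.

Since $\hat g|\Psi|^2$ is a symmetric function,
$$
\int_Ig\,Tg=\|\hat g\Psi\|_{L^2}^2. \tag{4.2}
$$
So $Tg=0$ implies $\hat g\Psi=0$, and hence
$$
g'(x_1)|\Psi|^2=\Psi\cdot\partial_1(\hat g\Psi)-(\hat g\Psi)\cdot\partial_1\Psi=0\quad\text{a.e.}
$$
Integrating over $x_2,\dots,x_N$ gives $g'\rho=0$, so $g$ is a constant $c$. Finally, $0=\hat g\Psi=Nc\Psi$ forces $c=0$. ∎

*Proof of Theorem 2.1.* By (R), we can fix $v\in\mathcal V$ and a ground state $\Psi$ of $H_N(v,w)$ with density $\rho$. Let $S$ be the map of Lemma 4.1. Let $\tilde v\in\mathcal V$ be arbitrary, and let $\tilde\Psi$ be a ground state of $H_N(\tilde v,w)$, with density $\tilde\rho$.

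Add constants to $v$ and $\tilde v$ so that both ground-state energies vanish, and put $u=\tilde v-v$. The forms $\mathfrak a=\mathfrak a_{v,w}$ and $\tilde{\mathfrak a}=\mathfrak a_{\tilde v,w}$ are then nonnegative, and $\mathfrak a(\Psi,\cdot)=\tilde{\mathfrak a}(\tilde\Psi,\cdot)=0$. Consequently,
$$
\tilde{\mathfrak a}(\Psi,Sf)=\langle\rho_{\Psi,Sf},u\rangle=\langle f,u\rangle\qquad\text{for all } f\in\mathcal X,
$$
and
$$
\tilde{\mathfrak a}(\Psi)\le\tilde{\mathfrak a}(\Psi)+\mathfrak a(\tilde\Psi)=\langle\rho-\tilde\rho,u\rangle .
$$
The Cauchy–Schwarz inequality for $\tilde{\mathfrak a}$, together with (3.1), now gives
$$
\langle f,u\rangle^2\le\tilde{\mathfrak a}(\Psi)\,\tilde{\mathfrak a}(Sf)
\le\|\rho-\tilde\rho\|_{H^1}\|u\|_{\mathcal V}\,\big(\|\mathfrak a\|+4N\|u\|_{\mathcal V}\big)\|S\|^2\|f\|_{H^1}^2 .
$$
Take the supremum over $\|f\|_{H^1}\le1$ and, if $u\ne0$, divide by $\|u\|_{\mathcal V}$. This yields
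$$
\|u\|_{\mathcal V}\le\|S\|^2\big(\|\mathfrak a\|+4N\|u\|_{\mathcal V}\big)\|\rho-\tilde\rho\|_{H^1}. \tag{4.3}
$$

If $\tilde\rho=\rho$, then $u=0$, which proves uniqueness up to a constant. For the Lipschitz bound, set
$$
\delta=\frac1{8N\|S\|^2},\qquad C=2\|\mathfrak a\|\,\|S\|^2. \tag{4.4}
$$
These constants do not depend on $\tilde v$ or $\tilde\rho$. When $\|\rho-\tilde\rho\|_{H^1}\le\delta$, the term containing $u$ on the right of (4.3) is at most $\frac12\|u\|_{\mathcal V}$. Hence
$$
\|u\|_{\mathcal V/\{1\}}\le\|u\|_{\mathcal V}\le C\|\rho-\tilde\rho\|_{H^1}. \qquad ∎
$$

**Remark 4.2 (Degenerate ground states).** We did not use (S). Antisymmetry entered only through two facts: $\Psi\cdot\Phi$ is symmetric in the positions, and $\mathcal Q$ is stable under multiplication by $\hat g$. So (4.3) also holds for bosons, for particles with spin, and on the torus for every $N$, at any ground state with strictly positive density. This includes the periodic case with even $N$, which is left open in [CL25, Remark 2.5]. We make no claim about representability or analyticity in these settings.

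## 5. Analyticity of the density-to-potential map

We use the analytic implicit function theorem in the following form [BT03, Section 4.5]. Let $X,Y,Z$ be real Banach spaces and let $G:X\times Y\to Z$ be analytic. Suppose that $G(x_0,y_0)=0$ and that $D_yG(x_0,y_0):Y\to Z$ is bijective. Then there is an analytic map $x\mapsto y(x)$, defined near $x_0$, with $y(x_0)=y_0$ and $G(x,y(x))=0$.

*Proof of Theorem 2.2.* Fix $(\rho_0,\lambda_0)\in\mathcal D_N\times\mathbb R$. Choose $v_0\in v(\rho_0;\lambda_0w)$ with ground-state energy zero, and write $\mathfrak a_0=\mathfrak a_{v_0,\lambda_0w}$.

All our forms satisfy
$$
\mathfrak a(\Phi)=\mathfrak a(\operatorname{Re}\Phi)+\mathfrak a(\operatorname{Im}\Phi). \tag{5.1}
$$
By (5.1) and (S), the ground state $\Psi_0$ can be chosen real, and $\rho_{\Psi_0}=\rho_0$. Let $S:\mathcal X\to\mathcal Q_{\mathbb R}$ be the map of Lemma 4.1 for $\Psi_0$, and put $\Psi_0^\perp=\{\Phi\in\mathcal Q_{\mathbb R}:\int\Psi_0\Phi=0\}$.

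By (S) and the discreteness of the spectrum, $\mathfrak a_0(\Phi)\ge\omega\|\Phi\|_{L^2}^2$ on $\Psi_0^\perp$ for some $\omega>0$. Combined with (1.1), this gives $\gamma>0$ such that
$$
\mathfrak a_0(\Phi)\ge\gamma\|\Phi\|_{H^1}^2,\qquad\Phi\in\Psi_0^\perp. \tag{5.2}
$$

Define $G:(\mathcal X\times\mathbb R)\times(\mathcal Q_{\mathbb R}\times\mathcal V)\to\mathcal Q_{\mathbb R}^*\times\mathcal X$ by
$$
G\big((\rho,\lambda),(\Psi,v)\big)=\big(\mathfrak a_{v,\lambda w}(\Psi,\cdot),\ \rho_\Psi-\rho\big).
$$
By (3.1) and the boundedness of $\mathfrak a_{0,w}$, this is a continuous polynomial of degree two, and hence analytic. It vanishes at $((\rho_0,\lambda_0),(\Psi_0,v_0))$.

*Step 1: The derivative in $(\Psi,v)$ is bijective.* Given $(\ell,f)\in\mathcal Q_{\mathbb R}^*\times\mathcal X$, we must show that exactly one pair $(\Phi,u)\in\mathcal Q_{\mathbb R}\times\mathcal V$ satisfies
$$
\mathfrak a_0(\Phi,\chi)+\langle\rho_{\Psi_0,\chi},u\rangle=\ell(\chi)\quad\text{for all }\chi\in\mathcal Q_{\mathbb R},
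\qquad 2\rho_{\Psi_0,\Phi}=f .
$$
Let $\mathcal Z=\{\chi\in\mathcal Q_{\mathbb R}:\rho_{\Psi_0,\chi}=0\}$. This is a closed subspace, and $\mathcal Q_{\mathbb R}=\mathcal Z\oplus S\mathcal X$ by Lemma 4.1. Moreover $\mathcal Z\subset\Psi_0^\perp$, since $\int_I\rho_{\Psi_0,\chi}=N\int\Psi_0\chi$.

The second equation says that $\Phi=\frac12Sf+\zeta$ with $\zeta\in\mathcal Z$. For $\chi\in\mathcal Z$, the first equation reads
$$
\mathfrak a_0(\zeta,\chi)=\ell(\chi)-\tfrac12\mathfrak a_0(Sf,\chi).
$$
By (5.2) and the Lax–Milgram lemma, this has exactly one solution $\zeta\in\mathcal Z$. For $\chi=Sg$ with $g\in\mathcal X$, the first equation reads
$$
\langle g,u\rangle=\ell(Sg)-\mathfrak a_0(\Phi,Sg),
$$
which defines exactly one $u\in\mathcal V$. This proves bijectivity.

The implicit function theorem now gives analytic maps $\Psi=\Psi(\rho,\lambda)$ and $v=v(\rho,\lambda)$ near $(\rho_0,\lambda_0)$, equal to $\Psi_0$ and $v_0$ at that point, such that
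$$
\mathfrak a_{v,\lambda w}(\Psi,\cdot)=0\ \text{ on }\mathcal Q_{\mathbb R},\qquad\rho_\Psi=\rho. \tag{5.3}
$$

*Step 2: The solution is a ground state.* Write $\mathfrak a=\mathfrak a_{v,\lambda w}$. By continuity, for $(\rho,\lambda)$ near $(\rho_0,\lambda_0)$ we have $\|\mathfrak a-\mathfrak a_0\|\le\gamma$ and $\int\Psi\Psi_0\ne0$. Every $\Phi\in\mathcal Q_{\mathbb R}$ can then be written as $t\Psi+\chi$ with $t\in\mathbb R$ and $\chi\in\Psi_0^\perp$. By (5.3) and (5.2),
$$
\mathfrak a(\Phi)=\mathfrak a(\chi)\ge\mathfrak a_0(\chi)-\gamma\|\chi\|_{H^1}^2\ge0 .
$$
By (5.1), $\mathfrak a\ge0$ on all of $\mathcal Q$, while $\mathfrak a(\Psi)=0$.

If also $\rho\in\mathcal D_N$, then $\|\Psi\|_{L^2}^2=N^{-1}\int_I\rho=1$. So $\Psi$ is a ground state of $H_N(v,\lambda w)$ with density $\rho$. By the uniqueness in Theorem 2.1, $v(\rho;\lambda w)$ is the class of $v(\rho,\lambda)$. It is therefore analytic near $(\rho_0,\lambda_0)$. ∎

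## 6. Proof of corollaries

*Proof of Corollary 2.3.* The term $\langle\rho_\Phi,v\rangle$ is constant on $\{\Phi:\rho_\Phi=\rho\}$, so a ground state with density $\rho$ minimizes $\mathfrak a_{0,\lambda w}$ on this set. Locally we thus have $F_{\rm LL}(\rho;\lambda)=\mathfrak a_{0,\lambda w}(\Psi(\rho,\lambda))$, with the analytic family from (5.3). ∎

*Proof of Corollary 2.4.* We estimate $\|T^{-1}\|$ for the operator $T$ of Lemma 4.1. Implicit constants depend only on $N$. Note that $L\ge1$, $\|\rho\|_{H^1}\lesssim L$ and $\|1/\rho\|_{H^1}\lesssim L^3$.

Write $g\in\mathcal X$ as $g=c+g_0$, with $c$ constant and $\int_Ig_0=0$. Put $X(x)=\rho(x)^{-1}\int_0^xg_0$. Then $X(0)=X(1)=0$ and $\|X\|_{H^1}\lesssim L^3\|g_0\|_{L^2}$. Two integrations by parts give
$$
\begin{aligned}
\|g_0\|_{L^2}^2=-\int_I\rho Xg'&=-N\int_{I_N}X(x_1)|\Psi|^2\,\partial_1\hat g\\
&=N\int_{I_N}\hat g\Psi\cdot\big(X'(x_1)\Psi+2X(x_1)\partial_1\Psi\big)
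\lesssim L^{1/2}\|X\|_{H^1}\|\hat g\Psi\|_{L^2}.
\end{aligned}
$$
Hence $\|g_0\|_{L^2}\lesssim L^{7/2}\|\hat g\Psi\|_{L^2}$. For the constant part,
$$
N|c|=\|\hat g\Psi-\hat g_0\Psi\|_{L^2}\lesssim\|\hat g\Psi\|_{L^2}+L^{1/2}\|g_0\|_{L^2}.
$$
Thus $\|g\|_{L^2}\lesssim L^4\|\hat g\Psi\|_{L^2}$, and (4.2) yields $\|g\|_{L^2}\lesssim L^8\|Tg\|_{L^2}$.

Next, $\rho g'=(Tg)'-\rho'g-(Kg)'$. Using (4.1) and $\|g\|_{L^\infty}^2\lesssim\|g\|_{L^2}\|g\|_{H^1}$, we get
$$
\|g\|_{H^1}\lesssim L\|Tg\|_{H^1}+L^2\|g\|_{L^2}^{1/2}\|g\|_{H^1}^{1/2}.
$$
By Young's inequality,
$$
\|g\|_{H^1}\lesssim L\|Tg\|_{H^1}+L^4\|g\|_{L^2}\lesssim L^{12}\|Tg\|_{H^1}.
$$
With (3.2), this gives $\|S\|\lesssim L^{25/2}$.

Finally, let $v\in v(\rho;w)$ have ground-state energy zero. Then $\langle f,v\rangle=-\mathfrak a_{0,w}(\Psi,Sf)$ for all $f\in\mathcal X$, so $\|v\|_{\mathcal V}\lesssim\|\mathfrak a_{0,w}\|L^{13}$. By (3.1), also $\|\mathfrak a_{v,w}\|\lesssim\|\mathfrak a_{0,w}\|L^{13}$. Inserting these bounds in (4.4) completes the proof. ∎

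## 7. Conclusion

In one dimension, Lipschitz stability of the density-to-potential map follows from the variational principle and the strict positivity of the density. Simplicity of the ground state enters the regularity theory only in passing from stability to analyticity. Two questions remain open here.

1. What is the optimal dependence of the constants in Corollary 2.4 on $L$ and $N$?
2. Is there a version of Lemma 4.1 in weighted spaces for Dirichlet boundary conditions, where the density vanishes at the endpoints?
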